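\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\oB}{\overline B}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cut}{cut}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\title[Accessible boundaries beyond dimension $n-1$]{Accessible boundaries beyond dimension $n-1$ and a Hardy inequality characterizing Lipschitz harmonic capacity density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the domains in $\R^n$ whose accessible boundary has uniformly large Hausdorff content in some dimension greater than $n-1$. They are the domains that have no half-space as a limit of rescalings and whose complement is uniformly thick for Lipschitz harmonic capacity. The gain in dimension is at least quadratic in an interior flatness coefficient $\beta$, and this is sharp. The main step is that, for domains whose complement has large $(n-1)$-content, the capacity condition is equivalent to an $L^1$ Hardy inequality with weight $\beta^2/\dist(\cdot,\partial\Om)$. We also prove that quasiconformal images of a ball satisfy the capacity condition, which strengthens V\"ais\"al\"a's wall theorem.
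\end{abstract}

\maketitle

\noindent{\small Mathematics Subject Classification (2020): Primary: 28A75; Secondary: 26D10, 28A78, 30C65, 31B15.}

\section{Introduction}

Let $\Om\subsetneq\R^n$, $n\ge2$, be a domain, and write $K=\R^n\setminus\Om$ and $d(y)=\dist(y,K)$. Given $x\in\Om$ and $c\ge1$, a point $w\in\partial\Om$ lies in the \emph{accessible boundary} $\partial_x\Om(c)$ if some curve from $x$ to $w$ is \emph{$c$-John}: at each of its points $z$, the length that remains to be traveled is at most $c\,d(z)$. The basic problem about this set is to decide for which exponents $t$ there are $c\ge1$ and $\Delta>0$ such that
\begin{equation}\label{eq:acc}
\cH^t_\infty(\partial_x\Om(c))\ge\Delta\,d(x)^t\qquad\text{for all }x\in\Om,
\end{equation}
where $\cH^t_\infty$ is Hausdorff content. Call $\Om$ \emph{$s$-thick}, with constant $\delta\in(0,1)$, if
\[
\cH^s_\infty\big(K\cap\oB(x,2d(x))\big)\ge\delta\,d(x)^s\qquad\text{for all }x\in\Om .
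\]
After work of Koskela, Nandi and Nicolau \cite{KNN} in the plane, Azzam \cite{Az} showed that for $s\le n-1$ an $s$-thick domain satisfies \eqref{eq:acc} for every $t<s$. Eriksson-Bique, Gibara, Korte and Shanmugalingam \cite{EGKS} reached $t=s$ when $s<n-1$.

No thickness assumption can give $t>n-1$, as a ball shows. Yet this is the range in which accessibility matters for the weighted Hardy inequality
\begin{equation}\label{eq:hardy}
\int_\Om|u|^pd^{\alpha-p}\,dx\le C\int_\Om|\nabla u|^pd^{\alpha}\,dx,\qquad u\in\mathrm{Lip}_c(\Om).
\end{equation}
Koskela and Lehrb\"ack \cite{KL} deduced \eqref{eq:hardy} from \eqref{eq:acc} for $p>1$ and $\alpha<p-n+t$. For $t\le n-1$ a content bound on the whole boundary is already enough \cite{Leh}, while for $t>n-1$ it is not \cite{KL}. The aim of this paper is to determine exactly when \eqref{eq:acc} holds for some $t>n-1$.

The answer involves two notions. The first is the \emph{Lipschitz harmonic capacity} $\kappa(E)$ of a compact set $E$. It is the supremum of $|\langle\Delta f,1\rangle|$ over the $1$-Lipschitz functions $f$ on $\R^n$ that are harmonic off $E$. In the plane it is comparable to analytic capacity \cite{To03}. We call $\Om$ \emph{$\kappa$-thick}, with constant $\delta$, if
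\[
\kappa\big(K\cap\oB(x,2d(x))\big)\ge\delta\,d(x)^{n-1}\qquad\text{for all }x\in\Om .
\]
This follows from $s$-thickness for any $s>n-1$, and it implies $(n-1)$-thickness.

The second is a one-sided version of the flatness coefficients of Jones \cite{Jo}. For an open half-space $H$ let $d_H=\dist(\cdot,\R^n\setminus H)$. For $x\in\Om$ put
\[
\beta(x)=\inf_{H\ni x}\frac{\big|\{y\in H\cap B(x,2d(x)):\ d(y)\notin[\tfrac12d_H(y),2d_H(y)]\}\big|}{|B(x,2d(x))|}.
\]
This number compares $\Om$ with a half-space only on the side where $x$ lies. We have $\inf\beta=0$ exactly when rescaled copies of $\Om$ converge to a half-space in the sense of Carath\'eodory; see Lemma~\ref{lem:flat}.

\begin{theorem}\label{thm:acc}
For a domain $\Om\subsetneq\R^n$ the following are equivalent.
\begin{enumerate}
\item[(a)] The estimate \eqref{eq:acc} holds for some $t>n-1$.
\item[(b)] $\Om$ is $\kappa$-thick and $\inf_\Om\beta>0$.
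\item[(c)] $\Om$ is $(n-1)$-thick, and \eqref{eq:hardy} holds with the critical weight $\alpha=p-1$ for one, equivalently for every, $1\le p<\infty$.
\end{enumerate}
Moreover, if $\Om$ is $\kappa$-thick with constant $\delta$ and $\beta\ge\beta_0>0$, then \eqref{eq:acc} holds with
\[
t=n-1+a\beta_0^2 .
\]
Here $a>0$ depends only on $n,\delta$, and $c,\Delta$ depend only on $n,\delta,\beta_0$.
\end{theorem}

The power $\beta_0^2$ is optimal in every dimension (Example~\ref{ex:koch}). Theorem~\ref{thm:acc} rests on the following result, in which no lower bound on $\beta$ is assumed.

\begin{theorem}\label{thm:main}
Let $\Om\subsetneq\R^n$ be an $(n-1)$-thick domain. Then $\Om$ is $\kappa$-thick if and only if there is a constant $C_0$ such that
\begin{equation}\label{eq:HJ}
\int_\Om|u|\,\frac{\beta^2}{d}\,dx\le C_0\int_\Om|\nabla u|\,dx\qquad\text{for all }u\in\mathrm{Lip}_c(\Om).
\end{equation}
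In each direction, the constant in the conclusion depends only on $n$ and the constants in the hypotheses.
\end{theorem}

Ancona \cite{An} and Lewis \cite{Lew} proved that the unweighted Hardy inequality with $p=n$ is equivalent to a density condition for the variational capacity. Theorem~\ref{thm:main} is a statement of the same kind at $p=1$. It describes the density condition for Lipschitz harmonic capacity, and for analytic capacity, by an inequality involving only the distance function. It is also a functional form of the traveling salesman estimate. Indeed, for a bounded $\kappa$-thick domain, letting $u$ increase to $1_\Om$ gives $\int_\Om\beta^2d^{-1}dx\lesssim\cH^{n-1}(\partial\Om)$. Unlike this last estimate, \eqref{eq:HJ} remains informative when the boundary has infinite area.

The closest earlier results concern the dimension of a whole set that is uniformly far from planes. Bishop and Jones \cite{BJ97} obtained the bound $1+a\beta_0^2$ for planar continua. In higher dimensions there are results of David \cite{Da04} and Villa \cite{Vi} under topological hypotheses, and of D\k{a}browski and Villa \cite{DV} for sets with plenty of big projections. The last two rely on the traveling salesman theorems of \cite{AS,AV}. Sets with plenty of big projections have large capacity \cite{DV}. These results do not locate the large set within reach of John curves, and their hypotheses are only shown to be sufficient. For simply connected planar domains, \eqref{eq:HJ} is close to the estimates for the Schwarzian derivative in \cite{BJ94}.

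Heinonen \cite{He} conjectured, and V\"ais\"al\"a \cite{Va97} proved, that a quasiconformal image of a ball satisfies $\cH^{n-1}(\partial\Om\cap B(x,2d(x)))\gtrsim d(x)^{n-1}$. Our method gives a capacitary form of this wall theorem.

\begin{theorem}\label{thm:wall}
If $\Om\subset\R^n$ is the image of a ball under an $L$-quasiconformal map, then $\Om$ is $\kappa$-thick with a constant depending only on $n$ and $L$. Consequently $\Om$ satisfies \eqref{eq:HJ}, and it satisfies \eqref{eq:acc} for some $t>n-1$ if and only if $\inf_\Om\beta>0$.
\end{theorem}

To prove \eqref{eq:HJ} we cut a level set of $u$ into pieces with uniformly rectifiable boundaries, each paid for by the drop in perimeter caused by its removal (Lemma~\ref{lem:step}). Cutting at the smallest scale where perimeter can be saved is an idea we borrow from Young \cite{Yo}. For the converse we approximate $K$ by Ahlfors regular sets, as is done in \cite{AV,DV}, and show that a small capacity density would improve itself (Proposition~\ref{prop:crit}). Both directions use the deep results on $\kappa$ and on uniform rectifiability recalled in Section~\ref{sec:prelim}. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:prep} and~\ref{sec:proof}. Section~\ref{sec:acc} uses only its statement and can be read directly after Section~\ref{sec:prelim}. Theorem~\ref{thm:wall} is proved in Appendix~\ref{sec:app}.

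\section{Preliminaries}\label{sec:prelim}

\subsection{Notational conventions}

Balls $B=B(x,r)$ are open, and $\lambda B=B(x,\lambda r)$. We write $|G|$ for Lebesgue measure, $\|\nu\|$ for the mass of a measure, and $P(G;U)$ for the perimeter of $G$ in $U$, with $P(G)=P(G;\R^n)$. Our reference for perimeter and BV functions is \cite{AFP}. Unless we say otherwise, the constants in $\lesssim$ and $\simeq$ depend only on $n$ and on the constants in the hypotheses of the statement being proved. The \emph{covering theorem} is the $5r$-covering theorem. Objects attached to a domain $\Om_j$ carry the index $j$.

\subsection{Hausdorff content and capacity}

The capacity $\kappa$ is monotone, homogeneous of degree $n-1$, and continuous along decreasing sequences of compact sets. For compact $E$ and $s>n-1$,
\begin{equation}\label{eq:kH}
c(n,s)\,\cH^s_\infty(E)^{(n-1)/s}\le\kappa(E)\le C(n)\,\cH^{n-1}_\infty(E).
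\end{equation}
The first inequality follows from Frostman's lemma; for the second see \cite{MP}. For a finite measure $\nu$ put $\theta_\nu(x,r)=r^{1-n}\nu(B(x,r))$ and
\[
\beta_{2,\nu}(x,r)^2=\inf_\Pi\frac1{r^{n+1}}\int_{B(x,r)}\dist(y,\Pi)^2\,d\nu(y),\qquad
\cE(\nu)=\int\!\!\int_0^\infty\beta_{2,\nu}^2\,\theta_\nu\,\frac{dr}r\,d\nu .
\]
Here and below $\Pi$ denotes a hyperplane. Call $\nu$ \emph{admissible} if $\theta_\nu\le1$ everywhere and $\cE(\nu)\le\|\nu\|$. Note that $\cE$ is monotone and that $\cE(t\nu)=t^3\cE(\nu)$. The theorems of Volberg \cite{Vo}, Girela-Sarri\'on \cite{GS} and D\k{a}browski and Tolsa \cite{DT} (in the plane, \cite{To03,AT}) give
\begin{equation}\label{eq:DT}
\kappa(E)\simeq\sup\{\|\nu\|:\ \nu\text{ is admissible and supported on }E\}.
\end{equation}

\begin{lemma}\label{lem:allscales}
If $\Om$ is $(n-1)$-thick with constant $\delta$, then $\cH^{n-1}_\infty(K\cap\oB(\xi,r))\ge c(n)\,\delta\, r^{n-1}$ for all $\xi\in K$ and $r>0$.
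\end{lemma}

\begin{proof}
Let $r=1$ and cover $K\cap\oB(\xi,1)$ by balls $B_i=B(x_i,r_i)$. Let $\lambda$ be the measure that places mass $r_i^{n-1}$ at each $x_i$. If $x\in B(\xi,\frac13)\setminus\bigcup2B_i$, then $x\in\Om$ and $\oB(x,2d(x))\subset\oB(\xi,1)$. Every $B_i$ meeting $\oB(x,2d(x))$ has its center in $B(x,4d(x))$, so $\lambda(B(x,4d(x)))\ge c(n)\delta\,d(x)^{n-1}$. By the covering theorem, these points $x$ form a set of content at most $C(n)\|\lambda\|/\delta$. The same bound holds for $\bigcup2B_i$, and hence for $B(\xi,\frac13)$.
\end{proof}

\subsection{Uniform rectifiability}

A closed set $E$ is \emph{regular} if $\cH^{n-1}(E\cap B(z,r))\simeq r^{n-1}$ for $z\in E$ and $0<r<\diam E$. A regular set is \emph{uniformly rectifiable} if it has big pieces of Lipschitz images of $\R^{n-1}$, see \cite{DS93}. A measure on $E\times(0,\diam E)$ is \emph{Carleson} if it gives mass $\lesssim R^{n-1}$ to each box $B(z,R)\times(0,R)$. A subset of $E\times(0,\diam E)$ is Carleson if the restriction of $d\cH^{n-1}dr/r$ to it is. For $x\in\R^n$ put
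\[
b_E(x,r)=\inf_\Pi\frac1{r^n}\bigg(\int_{E\cap B(x,r)}\dist(\cdot,\Pi)\,d\cH^{n-1}+\int_{\Pi\cap B(x,r)}\dist(\cdot,E)\,d\cH^{n-1}\bigg).
\]
The following known facts all hold with control of the constants.

\begin{theorem}\label{thm:UR}
A regular set $E$ is uniformly rectifiable under any one of the following conditions, in which $z\in E$ and $0<r<\diam E$.
\begin{enumerate}
\item[(U1)] $\kappa(E\cap\oB(z,r))\gtrsim r^{n-1}$ for all $z,r$.
\item[(U2)] For each $\eps>0$ the set $\{(z,r):b_E(z,r)>\eps\}$ is Carleson.
\item[(U3)] $E=\partial G$ with $G$ open, and each $B(z,r)$ contains a ball of radius $\gtrsim r$ in $G$ and another in $\R^n\setminus\overline G$.
\end{enumerate}
If $E$ is uniformly rectifiable, then $b_E^2\,d\cH^{n-1}dr/r$ is Carleson, and $\cE(\cH^{n-1}|_{E\cap B})\lesssim r^{n-1}$ for every ball $B$ of radius $r$.
\end{theorem}

For (U2) and the bound on $\cE$ see \cite{DS93}, for (U3) see \cite{DJ}, and for the bound on $b_E$ see \cite[Theorem 1.2 and Lemma 3.2]{To09}. Under (U1), the theorem of \cite{Vo} provides in each ball a big piece of $E$ on which the Riesz transform is $L^2$-bounded. It is then bounded on $E$ by \cite[Proposition III.3.2]{Da91}, and uniform rectifiability follows from \cite{MMV,NTV}.

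We will use the bound on $\cE$ as follows. If $E$ is uniformly rectifiable, $B$ has radius $r$, and $S\subset E\cap B$ is compact with $\cH^{n-1}(S)\gtrsim r^{n-1}$, then
\begin{equation}\label{eq:piece}
t\,\cH^{n-1}|_S\text{ is admissible for }0<t\le t_0,\text{ where }t_0\simeq1,\qquad\text{and so}\qquad\kappa(S)\gtrsim r^{n-1}.
\end{equation}

\subsection{Whitney sets}

Fix a Whitney decomposition of $\Om$ into closed dyadic cubes $Q$, with centers $x_Q$ and diameters $r_Q$, such that $r_Q\le d\le5r_Q$ on $Q$. Touching cubes have comparable size. The cubes $\frac98Q$ have bounded overlap, and $\frac98Q$ meets only cubes that touch $Q$. A \emph{Whitney set} $F$ is a finite union of Whitney cubes, and we write $\mu_F=\cH^{n-1}|_{\partial F}=P(F;\cdot)$. A \emph{boundary cube} of $F$ is a Whitney cube $Q\subset F$ that meets $\partial F$. By the relative isoperimetric inequality,
\begin{equation}\label{eq:bcube}
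\mu_F(\tfrac98Q)\gtrsim r_Q^{n-1}\qquad\text{for every boundary cube }Q.
\end{equation}

\begin{lemma}\label{lem:disc}
Let $w:\Om\to[0,1]$ be measurable. If $\int_Fw/d\le A\,P(F)$ for all Whitney sets $F$, then $\int|u|\,w/d\le C(n)(1+A)\int|\nabla u|$ for all $u\in\mathrm{Lip}_c(\Om)$.
\end{lemma}

\begin{proof}
We may assume $u\ge0$. Let $u_Q$ be the mean of $u$ on $Q$, and let $F_t$ be the union of the cubes with $u_Q>t$. The Poincar\'e inequality gives $\sum_Q\int_Q|u-u_Q|/d\le C(n)\int|\nabla u|$. Applied on the cubes $\frac98Q$, it also gives the last step in
\[
\sum_Qu_Q\int_Q\frac wd\le A\int_0^\infty P(F_t)\,dt\le A\sum_{Q\cap Q'\ne\emptyset}r_Q^{n-1}|u_Q-u_{Q'}|\le C(n)A\int|\nabla u| .\qedhere
\]
\end{proof}

\subsection{Flat limits}

The function $\beta$ takes values in $[0,1]$ and is upper semicontinuous.

\begin{lemma}\label{lem:flat}
Let $\Om_j$ be domains with $d_j\to d_\infty=\dist(\cdot,K_\infty)$ locally uniformly, where $K_\infty$ is closed. Call $x\notin K_\infty$ \emph{flat} if $\beta_j(x_j)\to0$ for some $x_j\to x$.
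\begin{enumerate}
\item If $x$ is flat and $r=d_\infty(x)$, there is a half-space $H$ such that $d_H(x)=r$ and $K_\infty\cap\overline H\cap B(x,2r)=\partial H\cap B(x,2r)$.
\item If every $x\notin K_\infty$ is flat, then every component of $\R^n\setminus K_\infty$ is a half-space.
\item A domain $\Om$ has $\inf\beta=0$ if and only if there are similar copies $\Om_j$ of $\Om$ and a half-space $H$ such that $d_j\to d_H$ locally uniformly on $\overline H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take half-spaces $H_j$ that are nearly optimal for $\beta_j(x_j)$. Since $d_j\le3d_j(x_j)$ on $B(x_j,2d_j(x_j))$, the numbers $d_{H_j}(x_j)$ are bounded. A limit $H$ of the $H_j$ satisfies $x\in\overline H$ and $\frac12d_H\le d_\infty\le2d_H$ on $\overline H\cap B(x,2r)$. This gives the identity of sets. A point $\xi\in K_\infty$ nearest to $x$ is therefore not in $H$, so $d_H(x)\le r$. The projection of $x$ to $\partial H$ then lies in $K_\infty$, so $d_H(x)=r$ and this projection is $\xi$.

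(2) With $x,\xi,H$ as above, let $x'=\xi+\frac54(x-\xi)$. Since $B(x',\frac54r)\subset H\cap B(x,2r)$, the point $\xi$ is also nearest to $x'$. So the half-space given by (1) for $x'$ is again $H$. Iterating, we get $K_\infty\cap\overline H=\partial H$.

(3) If $d_j\to d_H$ on $\overline H$, then $\beta_j(x)\to0$ for $x\in H$. Conversely, if $\inf\beta=0$, choose copies with $d_j(0)=1$ and $\beta_j(0)\to0$, and pass to a limit. By (1), $d_\infty=d_H$ on $\overline H\cap B(\xi,\frac12)$. Now dilate about $\xi$ by factors that tend to infinity slowly enough.
\end{proof}

\section{Preparation for the proof of Theorem~\ref{thm:main}}\label{sec:prep}

\subsection{A gluing lemma}

The next lemma moves an admissible measure onto a nearby set that has enough capacity locally. A comparison of this type for the Riesz transform appears in \cite[Section 3]{NTV2}.

\begin{lemma}\label{lem:glue}
Let $E$ be compact, let $\Lambda\ge1$, and let $B_i=B(x_i,r_i)$ be finitely many balls with $2B_i$ disjoint. Suppose that $\nu=\sum\nu_i$ is admissible, that $\nu_i$ is concentrated on $\Lambda B_i$, and that $\|\nu_i\|\le\kappa(E\cap\oB_i)$. Then $\kappa(E)\ge c(n,\Lambda)\|\nu\|$.
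\end{lemma}

\begin{proof}
By \eqref{eq:DT} there are admissible measures $\sigma_i$ on $E\cap\oB_i$ with $\|\sigma_i\|=c(n)\|\nu_i\|$. Let $\sigma=\sum\sigma_i$ and $z\in\oB_i$. For $r\le r_i$ we have $\sigma=\sigma_i$ on $B(z,r)$. So $\theta_\sigma(z,r)\le1$, and these radii contribute at most $\sum\cE(\sigma_i)\le\|\sigma\|$ to $\cE(\sigma)$.

Let $r>r_i$. If $\oB_j$ meets $B(z,r)$, then $r_j<r$, because $z\notin2B_j$ for $j\ne i$. Hence $\Lambda B_j\subset B(y,Mr)$ for every $y\in\Lambda B_i$, where $M=2\Lambda+3$. Thus $\theta_\sigma(z,r)\lesssim\theta_\nu(y,Mr)\le1$, and so $\theta_\sigma\lesssim1$ everywhere. The distance to a hyperplane varies by at most $2\Lambda r_j$ on $\Lambda\oB_j$, so also
\[
\beta_{2,\sigma}(z,r)^2\lesssim\beta_{2,\nu}(y,Mr)^2+\frac1{r^{n+1}}\sum_{j:\ r_j<r,\ |z-x_j|<2r}r_j^2\|\nu_j\| .
\]
Multiply by $\theta_\sigma(z,r)$, average in $y$ with respect to $\nu_i$, and integrate. This gives
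\[
\cE(\sigma)\lesssim\|\sigma\|+\cE(\nu)+\sum_jr_j^2\|\nu_j\|\int_{r_j}^\infty\frac{\sigma(B(x_j,2r))}{r^{n+2}}\,dr\lesssim\|\sigma\| .
\]
So a fixed multiple of $\sigma$ is admissible, and \eqref{eq:DT} applies.
\end{proof}

\subsection{Capacity of separating sets}

The variational argument in the next proof is due to David and Semmes \cite{DS98}.

\begin{lemma}\label{lem:sep}
For each $a>0$ there is $a'=a'(n,a)>0$ with the following property. Let $B$ be a ball of radius $r$, let $S$ be closed, and let $W\subset B$ satisfy
\[
\min\{|W|,|B\setminus W|\}\ge ar^n,\qquad P(W;B)\le Ar^{n-1},\qquad P(W;B\setminus S)\le a'r^{n-1}.
\]
Then $\kappa(S\cap\oB)\ge c(n,a,A)\,r^{n-1}$.
\end{lemma}

\begin{proof}
Let $r=1$. Choose $\eps=\eps(n,a',A)\in(0,1)$ so that $\eps P(W)\le a'$, and consider
\[
J(G)=\eps P(G)+P(G;B\setminus S)+|G\triangle W| .
\]
This functional is lower semicontinuous in $L^1$, and $J(G\cap B)\le J(G)$. So it has a minimizer $G\subset B$, with $J(G)\le J(W)\le2a'$. If $a'$ is small, the relative isoperimetric inequality gives $P(G;B)\ge3a'$, and therefore $P(G;B\cap S)\ge a'$.

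If $G\triangle G'$ is compactly contained in a ball $B'$, minimality gives
\[
\eps P(G;B')\le2P(G';B')+|G\triangle G'| .
\]
Let $z$ be in the support of $P(G;\cdot)$, and let $v(\rho)$ be either $|B(z,\rho)\cap G|$ or $|B(z,\rho)\setminus G|$. Removing or adding $B(z,\rho)$, we get $\eps P(G;B(z,\rho))\le2v'(\rho)+v(\rho)$ for a.e.\ $\rho$. The isoperimetric inequality then gives $v^{(n-1)/n}\lesssim v'$ for $\rho\le c(n)\eps$. So $v(\rho)\gtrsim\rho^n$ for both choices of $v$, and $P(G;B(z,\rho))\simeq\rho^{n-1}$. Thus, after a change on a null set, $G$ is open and $\partial G$ is regular. A thin neighborhood of a regular set has small volume, so (U3) holds. Now apply \eqref{eq:piece} to $\partial G\cap S$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\Om$ be $\kappa$-thick, let $F$ be a Whitney set, and let $Q\subset F$ be a Whitney cube. If $\mu_F(B(y,r))\le Ar^{n-1}$ for all $y$ and all $r\le20r_Q$, then $\kappa(\partial F\cap\oB(x_Q,30r_Q))\gtrsim r_Q^{n-1}$.
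\end{lemma}

\begin{proof}
The set $Z=K\cap\oB(x_Q,10r_Q)$ carries an admissible measure $\nu$ with $\|\nu\|\gtrsim r_Q^{n-1}$. Let $\xi\in Z$. The ratio $|F\cap B(\xi,r)|/|B(\xi,r)|$ vanishes for small $r$, and for $r=20r_Q$ it is at least some $c(n)\in(0,\frac12)$. So it equals $c(n)$ for some $r_\xi\le20r_Q$. Lemma~\ref{lem:sep}, with $W=F\cap B(\xi,r_\xi)$ and $S=\partial F$, gives $\kappa(\partial F\cap\oB(\xi,r_\xi))\gtrsim r_\xi^{n-1}$.

Choose finitely many of these balls, $B_i$, so that the $2B_i$ are disjoint and the $10B_i$ cover $Z$. Split $\nu=\sum\nu_i$ with $\nu_i$ concentrated on $10B_i$. Since $\theta_\nu\le1$, we have $\|\nu_i\|\lesssim\kappa(\partial F\cap\oB_i)$. Apply Lemma~\ref{lem:glue} to a small multiple of $\nu$.
\end{proof}

\subsection{Regular approximations of the complement}

Let $\Om$ be $(n-1)$-thick with constant $\delta$. An \emph{$A$-resolution} is a $\frac1{100}$-Lipschitz function $\rho$ on $\R^n$, with $\inf\rho>0$, such that the measure $m_\rho=\rho^{-1}1_{\{d\le\rho\}}\,dx$ satisfies
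\[
m_\rho(B(y,r))\le Ar^{n-1}\qquad\text{for all }y\in\R^n,\ r>0 .
\]
Given such a $\rho$, take a maximal family of points $\xi_i\in K$ for which the balls $B(\xi_i,\rho_i/5)$ are disjoint, where $\rho_i=\rho(\xi_i)$. The balls $B(\xi_i,\rho_i)$ cover $K$, the balls $B(\xi_i,3\rho_i)$ cover $\{d\le\rho\}$, and the balls $B(\xi_i,10\rho_i)$ have bounded overlap. With constants depending only on $n$,
\begin{equation}\label{eq:mrho}
m_\rho(B(\xi_i,\rho_i/5))\simeq\rho_i^{n-1}\simeq m_\rho(B(\xi_i,3\rho_i)).
\end{equation}
Put $S_i=\partial B(\xi_i,2\rho_i)$. We call $\Sigma=\bigcup S_i$ an \emph{$A$-approximation} of $K$.

The set $\Sigma$ is regular, with constants depending on $n,\delta,A$. Indeed, a ball $B(y,r)$ with $r\le\rho(y)$ meets boundedly many spheres. If $r>\rho(y)$, the spheres that meet it satisfy $\sum\rho_i^{n-1}\lesssim m_\rho(B(y,4r))$. For the lower bound let $z\in S_i$; we may assume $r>100\rho_i$. If $B(\xi_j,\rho_j)$ meets $\oB(\xi_i,r/2)$, then $S_j\subset B(z,r)$. These balls satisfy $\sum\rho_j^{n-1}\gtrsim r^{n-1}$ by Lemma~\ref{lem:allscales}.

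\begin{proposition}\label{prop:crit}
There is $A=A(n,\delta)$ such that, if all $A$-approximations of $K$ are uniformly rectifiable with common constants, then $\Om$ is $\kappa$-thick.
\end{proposition}

\begin{proof}
In this proof the implicit constants depend only on $n$. Fix $\eps>0$, let $K_\eps=\{d\le\eps\}$, and set
\[
\tau=\inf\big\{r^{1-n}\kappa(K_\eps\cap\oB(\xi,r)):\ \xi\in K,\ 0<r\le1/\eps\big\}>0 .
\]
We will show that every ratio in this infimum is at least $\min\{2\tau,c_1\}$, with $c_1>0$ independent of $\eps$. Then $\tau\ge c_1$, and letting $\eps\to0$ finishes the proof.

Fix $\xi$ and $r$, and rescale so that $r=10$. We keep the notation $\eps$ for the rescaled parameter. The lower bound $\tau$ applies to all balls centered on $K$ of radius at most $10$. We may assume that $\eps<\frac12$, since otherwise $K_\eps\supset B(\xi,\frac12)$. Put $Z=K\cap\oB(\xi,1)$.

We first choose a resolution that cannot be refined. Start with $\rho(z)=1+|z-\xi|/100$, which is an $A$-resolution if $A$ is large. For $y\in Z$ with $\rho(y)\ge2\eps$, consider
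\[
\rho^y(z)=\min\big\{\rho(z),\ \tfrac12\rho(y)+\tfrac1{100}|z-y|\big\}.
\]
If some $\rho^y$ is an $A$-resolution, replace $\rho$ by it and repeat. Each step lowers $\rho$ by at least $\eps/2$ on $B(y,\eps)$, so the process stops. The final function satisfies $\rho(z)\ge|z-\xi|/200$ outside $B(\xi,2)$. Hence
\begin{equation}\label{eq:outside}
m_\rho(B\setminus B(\xi,2))\lesssim s^{n-1}\qquad\text{for every ball $B$ of radius $s$.}
\end{equation}

Let $Z_1=\{y\in Z:\rho(y)<2\eps\}$ and $Z_2=Z\setminus Z_1$. For $y\in Z_2$ there is a ball $B$, of radius $s$ say, with $m_{\rho^y}(B)>As^{n-1}$. It must contain a point $z$ with $\rho^y(z)<\rho(z)$. For large $A$ we have $s>\rho^y(z)$, since otherwise $\rho^y\ge s/2$ on $B$. Thus $s>|z-y|/100$ and $y\in101B$. Also $\rho/2\le\rho^y\le\rho$, so $m_{\rho^y}\le2m_\rho$. By \eqref{eq:outside}, $m_\rho(B\cap B(\xi,2))\ge\frac A4s^{n-1}$ when $A$ is large. In particular the radii $s$ are bounded, and the covering theorem gives
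\begin{equation}\label{eq:Z2}
m_\rho(B(\xi,2))\gtrsim A\,\cH^{n-1}_\infty(Z_2).
\end{equation}

By Lemma~\ref{lem:allscales}, one of $Z_1,Z_2$ has content $\gtrsim\delta$. Put $B_i=B(\xi_i,\rho_i/10)$, and select a set $I$ of indices as follows.
\begin{enumerate}
\item If $\cH^{n-1}_\infty(Z_1)\gtrsim\delta$, take those $i$ for which $B(\xi_i,\rho_i)$ meets $Z_1$. Then $\sum_I\rho_i^{n-1}\gtrsim\delta$. Since $\oB_i\subset K_\eps$, we have $\kappa(K_\eps\cap\oB_i)\gtrsim\rho_i^{n-1}$.
\item Otherwise take those $i$ for which $B(\xi_i,3\rho_i)$ meets $B(\xi,2)$. Then $\sum_I\rho_i^{n-1}\gtrsim A\delta$ by \eqref{eq:mrho} and \eqref{eq:Z2}, and $\kappa(K_\eps\cap\oB_i)\gtrsim\tau\rho_i^{n-1}$.
\end{enumerate}
The selected spheres lie in $B(\xi,10)$. By \eqref{eq:piece}, the measure $t\sum_I\cH^{n-1}|_{S_i}$ is admissible for $t\le t_0$, where $t_0\in(0,1)$ depends on $n,\delta,A$ and the rectifiability constants. Lemma~\ref{lem:glue}, with $\Lambda=21$, now gives
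\[
\kappa(K_\eps\cap\oB(\xi,10))\gtrsim t_0\delta\quad\text{in case (1)},\qquad
\kappa(K_\eps\cap\oB(\xi,10))\gtrsim\min\{t_0,\tau\}A\delta\quad\text{in case (2)}.
\]
The implicit constants do not depend on $A$, so $A=C(n)/\delta$ works.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We prove \eqref{eq:HJ} by induction on the number of cubes in a Whitney set. The next lemma is the inductive step.

\begin{lemma}\label{lem:step}
Let $\Om$ be $\kappa$-thick with constant $\delta$. Every nonempty Whitney set $F$ contains a possibly empty Whitney set $F'\ne F$ such that
\[
\int_{F\setminus F'}\frac{\beta^2}{d}\,dx\le C(n,\delta)\big(P(F)-P(F')\big).
\]
\end{lemma}

\begin{proof}
In this proof $Q$ always denotes a Whitney cube contained in $F$. Write $\mu=\mu_F$ and $Q^*=\oB(x_Q,100r_Q)$. For a ball $B$, let $F_B$ be the union of the cubes $Q$ that meet $B$, let $F_B'$ be the union of the others, and put
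\[
\cut(B)=\sum\{r_Q^{n-1}:\ Q\cap B\ne\emptyset,\ Q^*\not\subset B\}.
\]
The sets $\partial F_B\setminus B$ and $\partial F_B'\setminus\partial F$ lie on faces of cubes that meet both $B$ and its complement. Therefore
\begin{equation}\label{eq:cut}
P(F_B)\le\mu(B)+2n\cut(B),\qquad P(F_B')\le P(F)-\mu(B)+2n\cut(B).
\end{equation}
A given $Q$ is counted in $\cut(B(y,s))$ only for $s$ in an interval of length at most $101r_Q$. Hence
\begin{equation}\label{eq:avg}
\int_0^r\cut(B(y,s))\,ds\lesssim|F_{B(y,r)}| .
\end{equation}

Call $B$ \emph{heavy} if $\mu(B)>4n\cut(B)$. A ball containing every $Q^*$ is heavy. Sufficiently small balls are not, because a small ball that meets $F$ has $\cut(B)\ge\min r_Q^{n-1}$. So there is a heavy ball $B_0$, of radius $R$, such that no ball of radius at most $R/2$ is heavy. Let $F'=F'_{B_0}$. By \eqref{eq:cut}, $P(F)-P(F')\ge\frac12\mu(B_0)$, so it suffices to prove
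\begin{equation}\label{eq:goal}
\int_{F_{B_0}}\frac{\beta^2}d\,dx\lesssim\mu(B_0).
\end{equation}

\emph{Step 1: $\mu(B(y,r))\le C(n)r^{n-1}$ for all $y$ and all $r\le10R$.} By covering, we may assume $r\le R/4$. If $d(y)\ge10r$, the ball meets boundedly many Whitney cubes and the claim is clear. Otherwise $F_{B(y,2r)}\subset B(y,14r)$. By \eqref{eq:avg}, $\cut(B(y,s))\lesssim r^{n-1}$ for some $s\in[r,2r]$, and $B(y,s)$ is not heavy.

\emph{Step 2: if $z\in F$ and $r\le R/4$, then some $Q$ with $r_Q\gtrsim r$ meets $B(z,r)$.} The function $v(s)=\int_0^s\cut(B(z,t))\,dt$ is positive for $s>0$. For $s\le r$ the ball $B(z,s)$ is not heavy. So \eqref{eq:avg}, the isoperimetric inequality and \eqref{eq:cut} give
\[
v(s)^{(n-1)/n}\lesssim P(F_{B(z,s)})\le6n\cut(B(z,s))=6n\,v'(s)\quad\text{for a.e. }s\le r.
\]
Thus $|F_{B(z,r)}|\gtrsim v(r)\gtrsim r^n$. Suppose that every $Q$ meeting $B(z,r)$ has $r_Q\le\eta r$, where $\eta\le\frac1{100}$. By Step~1, Lemma~\ref{lem:transfer} and \eqref{eq:kH}, each of them satisfies $\mu(Q^*)\gtrsim r_Q^{n-1}$. The covering theorem selects among them cubes with disjoint $Q^*\subset B(z,3r)$ and $\sum r_Q^n\gtrsim r^n$. Hence $\mu(B(z,3r))\gtrsim r^{n-1}/\eta$, and Step~1 forces $\eta\gtrsim1$.

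\emph{Step 3: the set $E=(\partial F\cap B_0)\cup\partial B_0$ is uniformly rectifiable.} Step~1 gives the upper bound in the definition of regularity. By \eqref{eq:kH} it remains to check (U1). Let $z\in E$ and $r<2R$. If $B(z,r/2)$ meets $\partial B_0$, apply \eqref{eq:piece} to a spherical cap. Otherwise $z\in\partial F$ and $B(z,r/2)\subset B_0$. By Step~2, some $Q$ with $r_Q\gtrsim r$ meets $B(z,r/1000)$. If $r_Q\le r/100$, then $\oB(x_Q,30r_Q)\subset B(z,r/2)$, and Lemma~\ref{lem:transfer} applies. If $r_Q>r/100$, then $d(z)\gtrsim r$. In that case $z$ belongs to two Whitney cubes of size $\gtrsim r$, exactly one of which lies in $F$, and Lemma~\ref{lem:sep} applies in $B(z,r/4)$.

\emph{Step 4: a pointwise bound for $\beta$.} Let $\cB$ be the family of boundary cubes with $\frac98Q\subset B_0$. By \eqref{eq:bcube}, $\sum_\cB r_Q^{n-1}\lesssim\mu(B_0)$. Let $X$ be the union of the cubes $Q$ with $Q^*\subset B_0$. For $x\in X$ we have $B(x,19d(x))\subset B_0$. So $E$ agrees with $\partial F$ in this ball, and every boundary cube meeting $B(x,5d(x))$ is in $\cB$. Also, $E$ meets $B(x,d(x))$. We claim that for $x\in X$
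\begin{equation}\label{eq:pointwise}
\beta(x)\lesssim b_E(x,7d(x))+e(x),\qquad\text{where}\quad e(x)=\frac1{d(x)^n}\sum_{Q\in\cB,\ Q\cap B(x,5d(x))\ne\emptyset}r_Q^n\lesssim1 .
\end{equation}

Normalize $d(x)=1$, and let $\Pi$ be nearly optimal for $b=b_E(x,7)$. We may assume that $b$ and $e(x)$ are small. Then no boundary cube meets $B(x,\frac12)$, so $\frac12\le\dist(x,E)\le1$. By regularity, the points of $E\cap B(x,6)$ are within $\frac1{100}$ of $\Pi$, and the points of $\Pi\cap B(x,6)$ are within $\frac1{100}$ of $E$. So the half-space $H\ni x$ bounded by $\Pi$ has $0.49\le d_H(x)\le1.01$. Let $N$ be the union of the following balls:
\begin{itemize}
\item $B(z,20\dist(z,\Pi))$ for $z\in E\cap B(x,6)$;
\item $B(q,20\dist(q,E))$ for $q\in\Pi\cap B(x,6)$;
\item $Q^*$ for the cubes $Q$ in the sum defining $e(x)$.
\end{itemize}
If $h=\dist(z,\Pi)$, then $E\cap B(z,h/2)$ contributes $\gtrsim h^n$ to the first integral in $b$. The same holds for the points $q$ and the second integral. So the covering theorem gives $|N|\lesssim b+e(x)$.

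Let $y\in H\cap B(x,2)\setminus N$ and $h=d_H(y)$. Every point $z$ of the connected set $[x,y]\cup B(y,h/2)$ lies in $B(x,4)$ and satisfies $|z-y|<20\,d_H(z)$. As $y\notin N$, no such point is in $E$. Hence this set lies in $F$, and $d(y)\ge h/2$. Next let $q\in B(x,4)$ be the projection of $y$ to $\Pi$. As $y\notin N$, there is $z\in E$ with $|z-q|\le h/20$. It belongs to a cube $Q$ in the sum defining $e(x)$, and $y\notin Q^*$ gives $r_Q\le h/90$. Thus $d(y)\le|y-z|+5r_Q\le2h$. This proves \eqref{eq:pointwise}.

\emph{Step 5: summation.} The cubes of $F_{B_0}$ not contained in $X$ contribute $\lesssim\cut(B_0)\le\mu(B_0)$ to \eqref{eq:goal}. If $Q$ meets $B(x,5d(x))$, then $r_Q+|x-x_Q|\lesssim d(x)$. Therefore
\[
\int_X\frac{e^2}d\,dx\lesssim\int_X\frac ed\,dx\lesssim\sum_{Q\in\cB}r_Q^n\int_{\R^n}\frac{dx}{(r_Q+|x-x_Q|)^{n+1}}\lesssim\mu(B_0).
\]
For $x\in X$ we have $b_E(x,7d(x))\lesssim b_E(z,s)$ whenever $z\in E\cap B(x,2d(x))$ and $9d(x)\le s\le18d(x)$. These points $z$ have measure $\gtrsim d(x)^{n-1}$, and they satisfy $s\le2t(z)$, where $t(z)=\dist(z,\partial B_0)$. By Fubini's theorem,
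\[
\int_X\frac{b_E(x,7d(x))^2}{d(x)}\,dx\lesssim\int_{\partial F\cap B_0}\int_0^{2t(z)}b_E(z,s)^2\,\frac{ds}s\,d\mu(z).
\]
Choose points $z_i\in\partial F\cap B_0$ so that the balls $B(z_i,t(z_i)/10)$ are disjoint and the balls $B(z_i,t(z_i)/2)$ cover $\partial F\cap B_0$. By Step~3 and Theorem~\ref{thm:UR}, the last integral is
\[
\lesssim\sum_it(z_i)^{n-1}\lesssim\sum_i\mu\big(B(z_i,t(z_i)/10)\big)\le\mu(B_0).
\]
Together with \eqref{eq:pointwise}, these bounds give \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Om$ is $\kappa$-thick, iterating Lemma~\ref{lem:step} gives $\int_F\beta^2/d\lesssim P(F)$ for every Whitney set $F$. Lemma~\ref{lem:disc} then yields \eqref{eq:HJ}.

Conversely, assume \eqref{eq:HJ}. By Proposition~\ref{prop:crit}, it is enough to verify (U2) for an $A$-approximation $\Sigma=\bigcup S_i$. The closed set $G=\R^n\setminus\bigcup B(\xi_i,2\rho_i)$ lies in $\Om$, and $\partial G\subset\Sigma$. Applying \eqref{eq:HJ} to mollifications of $1_{G\cap B}$, we get
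\begin{equation}\label{eq:carl}
\int_{G\cap B}\frac{\beta^2}d\,dx\le C_0P(G\cap B)\lesssim R^{n-1}\qquad\text{for every ball $B$ of radius $R$.}
\end{equation}
Let $M\ge10$. We discard three Carleson sets of pairs $(z,r)\in\Sigma\times(0,\infty)$.

First, discard the pairs with $r\le\rho(z)$ and $b_\Sigma(z,r)>\eps$. For $z\in S_i$ and such $r$, the number $b_\Sigma(z,r)$ depends only on the spheres that meet $B(\xi_i,5\rho_i)$. These are boundedly many and of comparable size, so their union is uniformly rectifiable. Thus $S_i$ contributes $\lesssim\eps^{-2}\min\{\rho_i,R\}^{n-1}$ to a box of size $R$ that it meets. By the regularity of $\Sigma$, these contributions add up to $\lesssim\eps^{-2}R^{n-1}$.

Second, discard the pairs with $r>\rho(z)$ for which some $S_j$ with $\rho_j\ge r/M^2$ meets $B(z,2Mr)$. Then also $\rho_j\le2Mr$, so the pairs associated with $S_j$ have measure at most $C(M)\rho_j^{n-1}$. Again the regularity of $\Sigma$ shows that they form a Carleson set.

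For the remaining pairs with $r>\rho(z)$, every ball $B(\xi_j,2\rho_j)$ meeting $B(z,2Mr)$ has $\rho_j<r/M^2$. So in $B(z,2Mr)$ each of $\Sigma$ and $K$ lies within $3r/M^2$ of the other, and the set
\[
Y(z,r)=\{x\in B(z,Mr):\ d(x)\ge r/M\}
\]
is contained in $G$. Third, discard those of these pairs for which $\int_{Y(z,r)}\beta^2\,dx\ge r^n/M$. They form a Carleson set by \eqref{eq:carl} and Fubini's theorem, since $r/M\le d\le2Mr$ on $Y(z,r)$.

We claim that if $M$ is large in terms of $\eps,n,\delta$, then every pair not yet discarded has $b_\Sigma(z,r)\le\eps$. If not, take counterexamples $\Om_j,\Sigma_j$ with $M_j\to\infty$, normalized so that $z=0$ and $r=1$. Along a subsequence, $\Sigma_j$ and $K_j$ converge locally to the same closed set $K_\infty$. This set is regular, hence nowhere dense. Moreover, $\beta_j\to0$ in $L^2$ on compact subsets of its complement. By Lemma~\ref{lem:flat}(2), all components of $\R^n\setminus K_\infty$ are half-spaces. Their union is dense, so $K_\infty$ is a hyperplane. Hence $b_{\Sigma_j}(0,1)\to0$, a contradiction.
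\end{proof}

\section{Proof of Theorem~\ref{thm:acc}}\label{sec:acc}

The constant in the $L^1$ Hardy inequality is itself a lower bound for the gain in dimension.

\begin{proposition}\label{prop:gain}
Let $\Om$ be $(n-1)$-thick with constant $\delta$. Suppose that $h>0$ and that $h\int|u|/d\le\int|\nabla u|$ for all $u\in\mathrm{Lip}_c(\Om)$. Then \eqref{eq:acc} holds for every $t\in[n-1,n-1+h)$, with $c,\Delta$ depending only on $n,\delta,h,t$.
\end{proposition}

\begin{proof}
Choose $\eps\in(0,\frac12)$ with $t\le n-1+h-5\eps$, and let $s=n-1-\eps/2$. Then $\Om$ is $s$-thick. By the theorem of \cite{EGKS} quoted in the introduction, \eqref{eq:acc} holds with exponent $s$ and some John constant $c_1$. Put $R=2c_1+2$.

Fix $x\in\Om$, and normalize so that $x=0$ and $d(0)=1$. Let $k(y)$ be the quasihyperbolic distance from $0$ to $y$, that is, the infimum of $\int_\gamma ds/d$ over curves in $\Om$ joining them. Then $|\nabla k|\le1/d$ and $|\log d|\le k$, and the sets $\{k\le T\}$ are compact. Put
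\[
w(y)=d(y)^{-\eps}(R-|y|)_+,\qquad V(T)=\int_{\{k<T\}}\frac wd\,dy .
\]
In $B(0,R)$ we have $|\nabla w|\le\eps w/d+d^{-\eps}$. The last term is at most $\eps w/d$ where $d\le\eps(R-|y|)$. Elsewhere it is at most the integrable function $(\eps(R-|y|))^{-\eps}$. Test the Hardy inequality with $w\min\{1,(T+\eta-k)_+/\eta\}$ and let $\eta\to0$. For some $C_1\ge1$ this gives
\begin{equation}\label{eq:ode}
V'(T)\ge(h-2\eps)V(T)-C_1\qquad\text{for a.e. }T .
\end{equation}

For small $\lambda$, the set $\partial_0\Om(c_1)$ contains $\gtrsim\lambda^{-s}$ points that are $3\lambda$-separated. On the John curve to each of them, take the point $y$ at which the remaining length is $\lambda$. Then $\lambda/c_1\le d(y)\le\lambda$, $|y|\le c_1$, and $k(y)\le c_1\log(c_1/\lambda)$. The balls $B(y,d(y)/2)$ are disjoint, so
\[
V\big(c_1\log(c_1/\lambda)+2\big)\gtrsim\lambda^{-s}\lambda^{n-1-\eps}=\lambda^{-\eps/2}.
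\]
Hence $V(T_0)\ge C_1/\eps$ for some $T_0\simeq1$. Since $V$ is nondecreasing, \eqref{eq:ode} gives $V(T)\gtrsim e^{(h-3\eps)T}$ for $T\ge T_0$.

On $\{k<T\}\cap B(0,R)$ we have $e^{-T}\le d\le R+1$. By pigeonholing, there is $\lambda\in[e^{-T},R+1]$ such that
\[
Y=\{y\in B(0,R):\ k(y)<T,\ \lambda\le d(y)<2\lambda\}
\]
has measure $\gtrsim\lambda^{1+\eps}V(T)/T$. Let $m$ be the cardinality of a maximal $20R\lambda$-separated subset of $Y$. Then
\[
m\lambda^t\gtrsim\lambda^{t-(n-1)+\eps}\,V(T)/T\ge e^{-(h-4\eps)T}V(T)/T\gtrsim e^{\eps T}/T .
\]
On the other hand, $m\lambda^t\lesssim1$ if $\lambda\ge\frac1{100}$. So we can fix $T$, depending only on $n,\delta,h,t$, for which $\lambda<\frac1{100}$ and $m\ge\lambda^{-t}$.

Undoing the normalization, we have attached to each $y\in\Om$ a number $\lambda=\lambda(y)\in[e^{-T},\frac1{100})$ and at least $\lambda^{-t}$ \emph{children} $y'\in B(y,Rd(y))$. The children are $20R\lambda d(y)$-separated, lie at quasihyperbolic distance less than $T$ from $y$, and satisfy $\lambda\le d(y')/d(y)<2\lambda$. Put $D_y=\oB(y,2Rd(y))$. The balls $D_{y'}$ lie in $D_y$, at mutual distances at least $e^{-T}d(y)$.

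The descendants of $x$ define a Cantor set $\mathcal C\subset\partial\Om$. Let $\nu$ be the probability measure on $\mathcal C$ that divides mass equally among children. Then $\nu(D_y)\le(d(y)/d(x))^t$ for each descendant $y$. If $U\subset\mathcal C$ has more than one point, and $y$ is the last descendant with $U\subset D_y$, then $\diam U\ge e^{-T}d(y)$. So $\nu(U)\le(e^T\diam U/d(x))^t$, and $\cH^t_\infty(\mathcal C)\ge e^{-tT}d(x)^t$.

Finally, join each descendant $y$ to its children by curves of quasihyperbolic length less than $T$. On such a curve $e^{-T}\le d/d(y)\le e^T$, and its length is at most $Te^Td(y)$. These bounds on the length decrease by a factor of at least $50$ in each generation. Concatenating the curves shows that $\mathcal C\subset\partial_x\Om(2Te^{2T})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acc}]
We first check that the inequality in (c) does not depend on $p$. The case $p=1$, applied to $|u|^p$, gives the others by H\"older's inequality. Conversely, let $F$ be a Whitney set. Take cutoffs $1_Q\le\varphi_Q\le1_{\frac98Q}$ with $|\nabla\varphi_Q|\lesssim1/r_Q$, and let $u=\min\{1,\sum_{Q\subset F}\varphi_Q\}$. Then $\nabla u$ vanishes a.e.\ outside the sets $\frac98Q$ with $Q$ a boundary cube. By \eqref{eq:bcube}, the inequality for $p$ gives $\int_F1/d\lesssim P(F)$. Lemma~\ref{lem:disc} yields the case $p=1$.

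Assume (b), with $\beta\ge\beta_0$. By \eqref{eq:kH}, $\Om$ is $(n-1)$-thick, and Theorem~\ref{thm:main} gives the $L^1$ Hardy inequality with $h=\beta_0^2/C_0$. So (c) holds. Proposition~\ref{prop:gain} shows that (c) implies (a). It also gives the last assertion of the theorem, with $a=1/(2C_0)$.

Assume (a). Given $x\in\Om$, apply \eqref{eq:acc} at the point $x'$ with $d(x')=d(x)/c$ on a shortest segment from $x$ to $K$. Since $\partial_{x'}\Om(c)\subset\oB(x,2d(x))$, the domain is $t$-thick, and so it is $\kappa$-thick by \eqref{eq:kH}. Suppose that $\inf\beta=0$. Take $\Om_j$ and $H$ from Lemma~\ref{lem:flat}(3), and fix $x\in H$. The $c$-John curves in $\Om_j$ starting at $x$ have bounded length. If such a curve ends at a point of $\partial\Om_j\cap\overline H$, that point is within $o(1)$ of $\partial H$. Otherwise the curve crosses $\partial H$, where $d_j=o(1)$, and its remaining length is $o(1)$. In both cases the endpoint lies in a fixed ball and within $o(1)$ of $\partial H$. Since $t>n-1$, we get $\cH^t_\infty(\partial_x\Om_j(c))\to0$, contradicting (a). So (b) holds.
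\end{proof}

\begin{example}\label{ex:koch}
For small $\theta>0$, start with an equilateral triangle and repeatedly replace each segment by four segments of equal length, the middle two inclined at angle $\theta$. The limit is a von Koch curve $\Gamma$. Let $\Om$ be the product of the region it encloses with $\R^{n-2}$. This domain is $n$-thick uniformly in $\theta$, and
\[
\dim\partial\Om=n-2+\frac{\log4}{\log(2+2\cos\theta)}=n-1+O(\theta^2).
\]

We check that $\beta\gtrsim\theta$. Let $x\in H\cap\Om$ and $r=d(x)$. If $d_H(x)>\frac32r$, the exceptional set in the definition of $\beta$ contains a ball of radius $r/10$ around a point of $K$ nearest to $x$. Otherwise $\partial H\cap B(x,\frac74r)$ is a disc of radius at least $r/2$. Above each of its points $q$, the exceptional set contains a normal segment of length $\frac13\min\{r/4,\dist(q,\partial\Om)\}$. So it is enough to see that a fixed portion of any planar segment $J$ of length $\simeq r$ is at distance $\gtrsim\theta r$ from $\Gamma$.

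Away from the three initial corners, $\Gamma$ lies within $C\theta s$ of a line in each ball of radius $s$, and these lines turn by at most $C\theta$ when $s$ is halved. We may thus assume that $J$ avoids the corners and runs within $C\theta r$ of $\Gamma$. Near the middle of $J$, three vertices of $\Gamma$ span a triangle of height $\simeq\theta r$. One of them, $v$, is at distance $\gtrsim\theta r$ from the line of $J$. In $B(v,\lambda r)$ the curve stays within $C\theta\lambda\log(1/\lambda)r$ of the parallel line through $v$. A small fixed $\lambda$ gives the claim.

Thus $\beta_0^2$ cannot be replaced by a smaller power of $\beta_0$ in Theorem~\ref{thm:acc}. By Proposition~\ref{prop:gain}, the exponent $2$ in \eqref{eq:HJ} is optimal as well.
\end{example}

\appendix

\section{Proof of Theorem~\ref{thm:wall}}\label{sec:app}

We use the following compactness argument twice. Let $f_j:B(0,1)\to\Om_j$ be sense-preserving $L$-quasiconformal homeomorphisms with $f_j(0)=x$ and $d_j(x)\to r>0$. Put $g_j=f_j^{-1}$ and $B=B(x,2r)$. By \cite[Sections 18--21]{Va71}, along a subsequence $f_j$ converges locally uniformly to a quasiconformal map $f$ onto a domain $D$. Each compact subset of $D$ eventually lies in $\Om_j$, and $g_j\to g=f^{-1}$ uniformly on it. In particular $\partial D$ meets $B$. Since $|Dg_j|^n\le L\det Dg_j$, every closed set $Y$ satisfies
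\begin{equation}\label{eq:energy}
\limsup_j\int_{Y\cap\Om_j}|Dg_j|^n\le L\limsup_j|f_j^{-1}(Y)|\le L\,|f^{-1}(Y)| .
\end{equation}
The right side vanishes for $Y=\R^n\setminus D$. Observe that
\begin{equation}\label{eq:noU}
\text{no $U\in W^{1,n}(B;\R^n)$ has $|U|\le1$, $U=g$ in $D\cap B$, and $DU=0$ a.e.\ in $B\setminus D$.}
\end{equation}
Indeed, such a map would be quasiregular and nonconstant, hence continuous and open by Reshetnyak's theorem \cite{Ri}. But $|U|$ would attain its maximum on $\partial D\cap B$.

\emph{The domain is $(n-1)$-thick.} Suppose there were no uniform constant. Then we could find $f_j$ as above with $d_j(x)=1$ and $\cH^{n-1}_\infty(K_j\cap\oB)\to0$. Cover $K_j\cap\oB$ by a finite union of balls $V_j$ with $P(V_j)+|V_j|\to0$. The maps $U_j=g_j1_{B\setminus V_j}$ are bounded in $BV(B)$. Their approximate gradients are bounded in $L^n$, and the singular parts of their derivatives tend to zero. By \eqref{eq:energy}, any $L^1$-limit $U$ of these maps contradicts \eqref{eq:noU}.

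\emph{The $A$-approximations satisfy} (U1). Suppose not. After rescaling, there are $L$-quasiconformal images $\Om_j$ of the ball, with $A$-approximations $\Sigma_j\ni0$, such that $\kappa(\Sigma_j\cap\oB(0,1))\to0$. Let $V_j$ be the union of the open balls bounded by the spheres of $\Sigma_j$. By \eqref{eq:piece}, the spheres that meet $B(0,\frac12)$ have radii tending to zero uniformly. So, along a subsequence, $\Sigma_j$, $K_j$ and $V_j$ converge in $B(0,\frac12)$ to the same set $K_\infty$. This set has finite $\cH^{n-1}$-measure, because the $\Sigma_j$ are uniformly regular.

Choose $x\in B(0,\frac1{10})\setminus K_\infty$, normalize $f_j(0)=x$, and use the notation above. The maps $U_j=g_j1_{B\setminus V_j}$ are again bounded in $BV(B)$. Let $U$ be an $L^1$-limit. By \eqref{eq:energy}, $DU=1_DDg\,dx$ in $B\setminus K_\infty$, so \eqref{eq:noU} forces $|DU|(K_\infty\cap B)>0$. On a set of finite $\cH^{n-1}$-measure, the derivative of a BV function is carried by the jump set \cite[Proposition 3.92]{AFP}. Hence some component $u$ of $U$ has a jump point $y\in B$, with one-sided values $u^-<u^+$.

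Let $u_j$ be the corresponding component of $U_j$, and let $B'=B(y,t)$ with $t$ small. For large $j$ and every $s$ in the middle third of $(u^-,u^+)$, the set $W=\{u_j>s\}\cap B'$ occupies between one quarter and three quarters of $B'$. By the coarea formula and H\"older's inequality, we can choose such an $s$ with
\[
P(W;B'\setminus\Sigma_j)\le\frac{C(n)\,t^{n-1}}{u^+-u^-}\bigg(\int_{B'\cap\Om_j}|Dg_j|^n\bigg)^{1/n}.
\]
Since $|f^{-1}(\oB(y,t))|\to0$ as $t\to0$, by \eqref{eq:energy} we can fix $t$ so that the right side is at most $a't^{n-1}$ for large $j$, with $a'$ from Lemma~\ref{lem:sep}. Also $P(W;B'\cap\Sigma_j)\le\cH^{n-1}(\Sigma_j\cap B')\lesssim t^{n-1}$. That lemma gives $\kappa(\Sigma_j\cap\oB(y,t))\gtrsim t^{n-1}$ for all large $j$, a contradiction.

Thus the $A$-approximations are uniformly rectifiable with constants depending only on $n$ and $L$. By Proposition~\ref{prop:crit}, $\Om$ is $\kappa$-thick. The remaining assertions follow from Theorems~\ref{thm:acc} and~\ref{thm:main}. \qed

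\end{document}
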